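\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\phi}{\varphi}

\title{Non-commutative Hodge-to-de Rham degeneration\\
via finite cell algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

The Hodge-to-de Rham spectral sequence of a smooth projective variety
degenerates in characteristic $0$, and P.~Deligne and L.~Illusie
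\cite{DI} showed how to see this by reduction modulo a large prime.
For a DG algebra $A$, the corresponding spectral sequence is
$$
HH_\bullet(A)[u^{-1}] \Rightarrow HC_\bullet(A),
$$
going from Hochschild homology to cyclic homology. M.~Kontsevich and
Y.~Soibelman \cite{KS} conjectured that it degenerates whenever $A$ is
smooth and proper over a field of characteristic $0$.

D.~Kaledin proved this in \cite{K1} for algebras concentrated in
non-negative cohomological degrees, using the cube construction and
deformation theory. He removed the restriction in \cite{K2}, with the
help of co-periodic cyclic homology. The shortest proof known to us is
due to A.~Mathew \cite{M}. It rests on a large body of stable homotopy
theory: cyclotomic spectra, B\"okstedt's periodicity theorem, the
computation of the cyclotomic Frobenius of a finite field, and the
K\"unneth theorem for topological periodic cyclic homology. Another
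argument with ring spectra is sketched in \cite{KKM}.

\medskip

Here we prove the conjecture, with no restriction on degrees, by a
short argument with explicit chain complexes. It uses no spectra, no
deformation theory and no conjugate spectral sequence. We quote
textbook facts about cyclic objects and cohomology of cyclic groups,
and two finiteness theorems. One is B.~To\"en's theorem that $A$ is
defined over a finitely generated ring, on which the earlier proofs
also rely. The other is the first step in its proof, due to To\"en and
M.~Vaqui\'e: up to homotopy, $A$ is a retract of a finite cell algebra,
that is, of a free algebra on finitely many generators with a
triangular differential.

The idea is as follows. We move $A$ to the ring $\Z_p$ and do not
reduce it modulo $p$. We look for an algebra map from $A$ to a Tate
complex of $A^{\otimes p}$ that looks like $x \mapsto x^{\otimes p}$.
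On a finite cell algebra, it can be defined one generator at a time.
Over $\Z_p$, the first obstruction sits $2p-2$ degrees away from the
generator. The finitely many generators only involve a range of degrees
that does not depend on $p$, so for large $p$ there are no
obstructions. The map passes to the retract $A$, and it identifies
$HH_\bullet(A)/p$, made $2$-periodic, with Tate homology of the $p$-fold
subdivision of the Hochschild complex. In high degrees, the latter is a
quotient of $HC_\bullet(A)$. Comparing ranks finishes the proof.

\medskip

Much of this is borrowed. The general plan, the notion of a
quasi-Frobenius map and the use of subdivision come from \cite{K1}.
Multiplicative Tate complexes of $p$-th powers, their filtered
truncation (the d\'ecalage of \cite[1.3]{D}), and the use of a group
larger than $\Z/p\Z$ to open a gap in degrees come from \cite{K2},
\cite{K3}; see also \cite{PVV}. Our Frobenius map is a chain-level
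substitute for the Tate diagonal of \cite{NS}. The observation that
finite presentation can replace obstruction theory is made, for ring
spectra, in \cite{KKM}. Varying the coefficient bimodule, as in
Subsection~\ref{smooth.subs}, is a device found in \cite{LT} and
\cite{La}. Our contribution is the generator-by-generator construction
over $\Z_p$, and the direct route from it to the rank of cyclic
homology. We only treat characteristic $0$, and we do not recover the
results of \cite{K2} and \cite{M} on algebras that lift modulo $p^2$.

\medskip

Section~\ref{lin.sec} collects the linear algebra.
Section~\ref{fr.sec} constructs the Frobenius map, and
Section~\ref{car.sec} applies it to the Hochschild complex. The
degeneration theorem is stated and proved in Section~\ref{dege.sec}.

\section{Linear algebra.}\label{lin.sec}

\subsection{Conventions.}

Complexes are graded homologically, the Koszul sign rule is in force,
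and total complexes are always formed with direct sums. Algebras and
algebra maps are unital. We use freely that a filtered map is a
quasiisomorphism if it is so on the graded pieces, provided the
filtrations are increasing, exhaustive and bounded below.

In Sections~\ref{lin.sec}--\ref{car.sec}, $p$ is an odd prime and the
ground ring is $\Z_p$. A complex is {\em free} if its terms are free
$\Z_p$-modules. Since $\Z_p$ is a principal ideal domain, a
quasiisomorphism of free complexes is a homotopy equivalence, and a
free complex with free homology is homotopy equivalent to its homology.

Let $G = C_p \rtimes \F_p^\times$ be the group of affine
transformations of the set $S = \F_p$, where $C_p$ is the subgroup of
translations, with generator $\sigma$. We number the factors of a
tensor power $V^{\otimes p}$ by $S$, so that $G$ acts on it. Groups act
on tensor products diagonally.

\subsection{Tate complexes.}

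We need two DG algebras with an action of $G$. The first one,
$\Omega^-$, is the algebra of standard cochains. Its term of degree
$-n$, $n \geq 0$, consists of functions $S^{n+1} \to \Z_p$, with
\begin{align*}
(df)(s_0,\dots,s_{n+1}) &= \textstyle\sum_i (-1)^i
f(s_0,\dots,\widehat{s_i},\dots,s_{n+1}),\\
(fg)(s_0,\dots,s_{m+n}) &= f(s_0,\dots,s_m)\,g(s_m,\dots,s_{m+n}).
\end{align*}
The unit $\Z_p \to \Omega^-$ is a quasiisomorphism. The second one,
$\Omega^+$, is the free associative algebra on generators $e_s$,
$s \in S$, of degree $1$, with $de_s = 1$. As a complex of
$\Z_p$-modules, it is contracted by left multiplication by $e_0$. The
terms of $\Omega^-$ and of $\Omega^+/\Z_p$ are free $\Z_p[C_p]$-modules.

Put $\Omega = \Omega^- \otimes \Omega^+$. For a complex $M$ of
$\Z_p[C_p]$-modules, let
$$
I(M) = (M \otimes \Omega^-)^{C_p}, \qquad
T(M) = (M \otimes \Omega)^{C_p}.
$$
Since $\Omega^-$ and $\Omega$ have free terms over $\Z_p[C_p]$, both
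functors are exact and commute with direct sums and filtered colimits.
They also preserve equivariant homotopies. They need not preserve
quasiisomorphisms of unbounded complexes. Multiplication in $\Omega$
gives associative products $T(M) \otimes T(M') \to T(M \otimes M')$. If
the action on $M$ extends to $G$, then $\F_p^\times$ acts on $T(M)$.

\begin{lemma}\label{tate.le}
Let $M$ be a complex of $\Z_p[C_p]$-modules.
\begin{enumerate}
\item If $L$ is a bounded acyclic complex of $\Z_p[C_p]$-modules that
are free over $\Z_p$, then $I(M \otimes L)$ and $T(M \otimes L)$ are
acyclic. If $L$ is a free $\Z_p[C_p]$-module, then $T(M \otimes L)$ is
acyclic.
\item The unit of $\Omega$ induces a quasiisomorphism
$T(M) \to T(M \otimes \Omega)$.
\item There is a long exact sequence
$$
\cdots \to H_nI(M) \to H_nT(M) \to H_{n-1}(C_p,M) \to H_{n-1}I(M)
\to \cdots,
$$
where $H_\bullet(C_p,M)$ is group hyperhomology.
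\item We have $H_\bullet T(\Z_p) = \F_p[u^{\pm 1}]$ as an algebra, where
$u$ has degree $-2$, and $\F_p^\times$ acts on $u$ by a faithful
character.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the first case, the $M \otimes L_j$ form a finite exact sequence
of complexes, and our functors are exact. In the second case,
$T(M \otimes L)$ is a sum of copies of the contractible complex
$M \otimes \Omega$.

(ii) Factor the map as $M \to M \otimes \Omega^- \to M \otimes \Omega$.
The cokernels are $M \otimes (\Omega^-/\Z_p)$ and
$M \otimes \Omega^- \otimes (\Omega^+/\Z_p)$. The complex
$\Omega^-/\Z_p$ is the union of its canonical truncations, which are
bounded and acyclic. The complex $\Omega^+/\Z_p$ is filtered by degree,
with free $\Z_p[C_p]$-modules as graded pieces. By (i), $T$ makes both
cokernels acyclic.

(iii) Write $\Omega^+/\Z_p = P[1]$. Then $P$ is a free resolution of
$\Z_p$ over $\Z_p[C_p]$, and $T(M)/I(M) \cong I(M \otimes P)[1]$. The map
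$M \otimes_{C_p} P \cong (M \otimes P)^{C_p} \to I(M \otimes P)$ is a
quasiisomorphism: if we filter $P$ by degree, its graded pieces are sums
of shifts of $M \to M \otimes \Omega^-$.

(iv) For a module $M$ and $n \geq 1$, (iii) gives
$H_{-n}T(M) \cong H_{-n}I(M) = H^n(C_p,M)$, compatibly with cup
products. Let $u$ generate
$H^2(C_p,\Z_p) = \operatorname{Hom}(C_p,\Q_p/\Z_p)$. By periodicity of
the cohomology of cyclic groups, right multiplication by $u$ is a
bijection $H_{-n}T(M) \to H_{-n-2}T(M)$ for $n \geq 1$. By (i), we can
shift dimensions using the surjection $M \otimes \Z_p[C_p] \to M$, so the
same holds for all $n$. In particular, $u$ is invertible in
$H_\bullet T(\Z_p)$. It remains to recall that $H^1(C_p,\Z_p) = 0$.
\end{proof}

\subsection{Tensor powers.}

\begin{lemma}\label{hom.le}
A homotopy equivalence $V \to V'$ induces quasiisomorphisms
$I(V^{\otimes p}) \to I(V'^{\otimes p})$ and
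$T(V^{\otimes p}) \to T(V'^{\otimes p})$.
\end{lemma}

\begin{proof}
It suffices to show that homotopic maps induce the same map on homology.
A homotopy is a map $J \otimes V \to V'$, where $J$ is the chain complex
of an interval. The kernel of the augmentation $J^{\otimes p} \to \Z_p$
is bounded and acyclic. By Lemma~\ref{tate.le}(i), the projection
$(J \otimes V)^{\otimes p} \to V^{\otimes p}$ becomes a quasiisomorphism
after applying $I$ or $T$. Both ends of the interval give sections of
this projection, so they agree on homology.
\end{proof}

Let $V$ be a free complex, and regard a term $(V^{\otimes p})_j$ as a
complex placed in degree $j$. For $x \in V_n$, the element
$x^{\otimes p}$ is $C_p$-invariant because $p$ is odd. Thus it has a
class $[x^{\otimes p}] \in H_{pn}T((V^{\otimes p})_{pn})$.

\begin{lemma}\label{pow.le}
If $p \nmid j$, then $T((V^{\otimes p})_j)$ is acyclic. For any $n$, the
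formula $x \otimes t \mapsto [x^{\otimes p}]t$ defines an isomorphism
$$
(V_n/p) \otimes \F_p[u^{\pm 1}] \cong H_\bullet T((V^{\otimes p})_{pn}).
$$
The $\F_p^\times$-invariant part of the right-hand side is the sum of the
terms of degrees $m \equiv n \pmod{2p-2}$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis $\{x_i\}$ of $V$. As a $C_p$-module,
$V^{\otimes p}$ is the sum of the trivial modules $\Z_px_i^{\otimes p}$
and the free $\Z_p[C_p]$-module spanned by the other basis tensors. The
free summand contributes nothing, by Lemma~\ref{tate.le}(i). If
$x = \sum \lambda_ix_i$, then
$[x^{\otimes p}] = \sum \lambda_i^p[x_i^{\otimes p}]
= \sum \lambda_i[x_i^{\otimes p}]$. This proves the first two claims.

A generator of $\F_p^\times$ acts on $S$ as a cycle of even length $p-1$,
so it multiplies $x^{\otimes p}$ by $(-1)^n$. It multiplies $u$ by a
primitive root. Hence $[x^{\otimes p}]u^l$ is invariant exactly when
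$l \equiv n(p-1)/2 \pmod{p-1}$, that is, when its degree $pn-2l$ is
congruent to $n$ modulo $2p-2$.
\end{proof}

\subsection{Cyclic homology and subdivision.}\label{cycl.subs}

We follow the conventions of \cite{Lo}. Cyclic objects are contravariant
functors on Connes' category $\Lambda$, and $\Lambda^m$ is the cyclic set
represented by $[m]$. A DG algebra $A$ gives a cyclic complex
$A_\sharp:[n] \mapsto A^{\otimes(n+1)}$. Its total complex is the
Hochschild complex $CH(A)$, and $HC_\bullet(A) = HC_\bullet(A_\sharp)$.

The $p$-fold edgewise subdivision of a cyclic object $Y$ is the
simplicial object $\sd Y$ with terms $(\sd Y)_n = Y_{p(n+1)-1}$. Its
$i$-th face is the composition of the faces of $Y$ with numbers
$i+l(n+1)$, $0 \leq l < p$. The group $C_p$ acts on it by the $(n+1)$-st
power of the cyclic operator. For a cyclic complex $Y$, we also write
$\sd Y$ for the total complex. We use two standard facts.
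\begin{enumerate}
\item The cyclic bicomplexes of the modules $\Z_p[\Lambda^m]$, as $[m]$
varies, form a projective resolution $\mathcal{K}'$ of the constant
covariant functor $\Z_p$ on $\Lambda$, and $\mathcal{K}' \otimes_\Lambda Y$
computes $HC_\bullet(Y)$ (\cite{C}, \cite[Section 6.2]{Lo}).
\item The realization of a cyclic set $Y$ carries a natural circle action,
and there is a natural homeomorphism $|\sd Y| \cong |Y|$ that identifies
the action of $C_p$ with that of the subgroup $C_p \subset S^1$. Moreover,
$|\Lambda^m| \cong S^1 \times \Delta^m$, with the circle rotating the
first factor (\cite[Section 1]{BHM}, \cite[Section 7.1]{Lo}).
\end{enumerate}

\begin{lemma}\label{gysin.le}
For any cyclic complex $Y$ of $\Z_p$-modules and any $n$, there is an
exact sequence
$$
HC_n(Y) \to H_{n+1}(C_p,\sd Y) \to HC_{n+1}(Y).
$$
\end{lemma}

\begin{proof}
Let $P$ be a free resolution of $\Z_p$ over $\Z_p[C_p]$, and put
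$\mathcal{K}([m]) = P \otimes_{C_p} \sd \Z_p[\Lambda^m]$. This is a
non-negatively graded complex of projective covariant functors on
$\Lambda$, and $\mathcal{K} \otimes_\Lambda Y = P \otimes_{C_p} \sd Y$ by
the Yoneda lemma. By fact (ii), $\mathcal{K}([m])$ computes the homology
of the free quotient $|\Lambda^m|/C_p \cong (S^1/C_p) \times \Delta^m$.
This is $\Z_p$ in degrees $0$ and $1$, generated by a point and by an
orbit of the circle. Morphisms of $\Lambda$ act by $S^1$-equivariant
maps, so they preserve these generators. Thus $\mathcal{K}$ has two
non-zero homology functors, both constant, and we get a distinguished
triangle $\mathcal{K}'[1] \to \mathcal{K} \to \mathcal{K}'$ in the
homotopy category of bounded below complexes of projectives. Tensor it
with $Y$ and take homology.
\end{proof}

\section{Frobenius map.}\label{fr.sec}

\subsection{Truncation.}

Let $V$ be a free complex. Let $(V^{\otimes p})_{\leq j}$ be the
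subcomplex formed by the terms of degree at most $j$, and put
$$
F_n = ((V^{\otimes p})_{\leq pn} \otimes \Omega)^G
\subset T(V^{\otimes p}).
$$
Taking invariants of $\F_p^\times$ is exact on $\Z_p$-modules. By
Lemma~\ref{pow.le}, only the top term $(V^{\otimes p})_{pn}$ contributes
to the homology of $F_n/F_{n-1}$, and
\begin{equation}\label{gap.eq}
H_m(F_n/F_{n-1}) \cong
\begin{cases}
V_n/p, & m \equiv n \pmod{2p-2},\\
0, & \text{otherwise}.
\end{cases}
\end{equation}
Define a subcomplex $D(V) \subset T(V^{\otimes p})$ by
$$
D(V)_n = \{\, z \in F_n \text{ of degree } n \mid dz \in F_{n-1} \,\}.
$$
It is functorial in $V$. The isomorphism
$V^{\otimes p} \otimes V'^{\otimes p} \cong (V \otimes V')^{\otimes p}$
and multiplication in $\Omega$ send $F_m \otimes F_n$ to $F_{m+n}$, so
they give associative products $D(V) \otimes D(V') \to D(V \otimes V')$.
In particular, if a DG algebra $A$ is a free complex, then $D(A)$ is a DG
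subalgebra of $(A^{\otimes p} \otimes \Omega)^G$.

\begin{lemma}\label{rho.le}
There is a natural surjective map of complexes $\rho:D(V) \to V/p$
compatible with products and units. In degree $n$, it is the projection to
$H_n(F_n/F_{n-1})$ followed by an isomorphism with $V_n/p$.
\end{lemma}

\begin{proof}
Put $w = u^{(p-1)/2}$ and $\varepsilon = (-1)^{p(p-1)/2}$. For a constant
$c \in \F_p^\times$ to be chosen below, define an isomorphism
$\theta:V_n/p \to H_n(F_n/F_{n-1})$ by
$$
\theta(x) = \varepsilon^{n(n-1)/2}c^n\,[x^{\otimes p}]w^n.
$$
For $x$, $y$ of degrees $m$, $n$, the sign rule gives
$x^{\otimes p} \cdot y^{\otimes p}
= \varepsilon^{mn}(x \otimes y)^{\otimes p}$. Therefore
$\theta(x)\theta(y) = \theta(x \otimes y)$, and $\theta(1) = 1$. Define
$\rho$ using $\theta^{-1}$. It is natural, surjective and multiplicative.

The differential of $D(V)$ induces the connecting map
$$
\partial:H_n(F_n/F_{n-1}) \to H_{n-1}(F_{n-1}/F_{n-2}),
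$$
which is natural and satisfies the Leibniz rule. We have to arrange that
$\partial\theta = \theta d$. First let $V$ be the complex $V^0$ with basis
$x$, $dx$ in degrees $1$, $0$. Then $F_{-1} = 0$, and $F_1$ is acyclic by
Lemma~\ref{tate.le}(i). Hence $\partial:H_1(F_1/F_0) \to H_0(F_0)$ is an
isomorphism of one-dimensional spaces, and we choose $c$ so that
$\partial\theta(x) = \theta(dx)$. Now, any element of any $V_n$ is the
image of $x \otimes y$ under a chain map $V^0 \otimes \Z_py \to V$, where
$y$ has degree $n-1$ and $dy = 0$. The claim follows from naturality and
the Leibniz rule.
\end{proof}

The gap in \eqref{gap.eq} is used through the following lifting property.

\begin{lemma}\label{lift.le}
Let $V$ be a free complex concentrated in degrees $[-N,N]$, with $N < p$.
Assume given $x \in V_n$, $|n| \leq N$, and a cycle $y \in D(V)_{n-1}$
such that $\rho(y) = dx \bmod p$. Then there is $z \in D(V)_n$ with
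$dz = y$ and $\rho(z) = x \bmod p$.
\end{lemma}

\begin{proof}
Choose $z_0 \in D(V)_n$ with $\rho(z_0) = x \bmod p$. Then $y-dz_0$ is a
cycle in $F_{n-1}$ whose class in $H_{n-1}(F_{n-1}/F_{n-2})$ is zero.

The complex $F_{n-2}$ has a finite filtration with graded pieces
$F_j/F_{j-1}$, $-N \leq j \leq n-2$. For such $j$, we have
$0 < n-1-j < 2p-2$. By \eqref{gap.eq}, $H_{n-1}(F_{n-2}) = 0$, so that
$H_{n-1}(F_{n-1})$ injects into $H_{n-1}(F_{n-1}/F_{n-2})$. Hence
$y-dz_0 = dz_1$ for some $z_1 \in F_{n-1}$ of degree $n$. This $z_1$ lies
in $D(V)_n$ and has $\rho(z_1) = 0$. Take $z = z_0+z_1$.
\end{proof}

\subsection{Quasi-Frobenius maps.}

\begin{defn}
A {\em quasi-Frobenius map} for a free complex $V$ is a chain map
$\phi:V \to D(V)$ such that $\rho\phi = f \bmod p$ for some
quasiisomorphism $f:V \to V$. If $V$ is a DG algebra and $\phi$ is an
algebra map, we call $\phi$ {\em multiplicative}.
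\end{defn}

By Lemma~\ref{rho.le}, the product of quasi-Frobenius maps for $V$ and
$V'$ is a quasi-Frobenius map for $V \otimes V'$.

\begin{lemma}\label{qf.le}
Let $V$ be a free complex whose total homology is free of finite rank, and
let $\phi$ be a quasi-Frobenius map for $V$. Then the map
$$
V \otimes T(\Z_p) \to T(V^{\otimes p}), \qquad
x \otimes t \mapsto \phi(x)t
$$
is a quasiisomorphism.
\end{lemma}

\begin{proof}
Choose mutually inverse homotopy equivalences $\alpha:H_\bullet(V) \to V$
and $\beta:V \to H_\bullet(V)$. By Lemma~\ref{hom.le}, we may replace $V$
with $H_\bullet(V)$ and $\phi$ with $D(\beta)\phi\alpha$. Then the
differential of $V$ is zero and $f$ is an automorphism. By
Lemma~\ref{pow.le}, the homology on either side is the finite sum
$\bigoplus_n (V_n/p) \otimes \F_p[u^{\pm 1}]$, up to a shift of each
summand. Since $\phi(V_n) \subset F_n$, our map is block triangular with
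respect to $n$. Its $n$-th diagonal block is $f \otimes w^n$ times a
non-zero scalar, and this is invertible.
\end{proof}

\subsection{Finite cell algebras.}\label{cell.subs}

A {\em finite cell algebra} over a commutative ring $R$ is a DG algebra
$E = R\langle x_1,\dots,x_s\rangle$, free on homogeneous generators as a
graded algebra, such that each $dx_i$ lies in the subalgebra generated by
$x_1,\dots,x_{i-1}$.

Assign positive integer weights $m_i$ to the generators, one after
another, so that $dx_i$ is a combination of words of total weight at most
$m_i$. The words of weight at most $m$ then span a subcomplex
$E^m \subset E$ of finite rank, and $E^mE^{m'} \subset E^{m+m'}$. We say
that $E$ has {\em size at most $N$} if for some such choice of weights, all
the $E^{m_i}$ are concentrated in degrees $[-N,N]$. Every finite cell
algebra has finite size, and the size does not grow under base change.

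\begin{prop}\label{fr.prop}
Let $A$ be a DG algebra over $\Z_p$ that is a free complex. Assume given a
finite cell algebra $E$ over $\Z_p$ of size at most $N < p$, and DG algebra
maps $\iota:A \to E$, $r:E \to A$ such that $r\iota$ is a
quasiisomorphism. Then $A$ has a multiplicative quasi-Frobenius map.
\end{prop}

\begin{proof}
Each $E^m$ is a direct summand of $E$ as a graded module, so that
$D(E^m) \subset D(E)$ and $E^m/p \subset E/p$. By naturality,
$D(E^m)D(E^{m'}) \subset D(E^{m+m'})$.

We construct a DG algebra map $\psi:E \to D(E)$ with
$\psi(x_i) \in D(E^{m_i})$ such that $\rho\psi$ is reduction modulo $p$.
Assume that this is done on the subalgebra generated by
$x_1,\dots,x_{i-1}$. Then $y = \psi(dx_i)$ is a cycle in $D(E^{m_i})$, and
$\rho(y) = dx_i \bmod p$. Apply Lemma~\ref{lift.le} to $V = E^{m_i}$,
$x = x_i$ and $y$, and let $\psi(x_i)$ be the resulting element $z$. This
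extends $\psi$ to an algebra map on the next subalgebra. The extension
commutes with $d$ and lifts reduction modulo $p$, since it does so on the
generators.

Now $\phi = D(r)\psi\iota:A \to D(A)$ is a DG algebra map, and
$\rho\phi = r\iota \bmod p$.
\end{proof}

\section{Cartier map.}\label{car.sec}

Throughout this section, $A$ is a DG algebra over $\Z_p$ that is a free
complex and whose total homology is free of finite rank.

\subsection{The twisted Hochschild complex.}

Let $B$ be a DG algebra with an action of $C_p$, and let $M$ be an
equivariant DG bimodule over it. Denote by $CH^\sigma(B,M)$ the Hochschild
complex of $B$ with coefficients in $M$, with the left action twisted by
$\sigma$. Its term of simplicial degree $n$ is $M \otimes B^{\otimes n}$,
and the faces are the usual ones, except that the last face is
$$
m \otimes b_1 \otimes \dots \otimes b_n \mapsto
\pm\,\sigma(b_n)m \otimes b_1 \otimes \dots \otimes b_{n-1}.
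$$
The diagonal action of $C_p$ commutes with all the faces. We write
$CH^\sigma(B) = CH^\sigma(B,B)$.

From now on, let $B = A^{\otimes p}$ and $X = \sd A_\sharp$. Cut a tensor
in $A^{\otimes p(n+1)}$ into $p$ consecutive blocks of length $n+1$, and let
$b_i \in B$ collect the $i$-th entries of all the blocks. All faces of $X$
but the last multiply entries within each block. The last one multiplies
the final entry of each block by the initial entry of the next. Thus we
have a $C_p$-equivariant identification
$$
X = CH^\sigma(B).
$$

\begin{prop}\label{car.prop}
If $A$ has a multiplicative quasi-Frobenius map $\phi$, then $T(X)$ is
quasiisomorphic to $CH(A) \otimes T(\Z_p)$.
\end{prop}

\begin{proof}
The algebra map $\phi:A \to B \otimes \Omega$ takes values in the
$\sigma$-invariants. Therefore its tensor powers commute with all the
faces, including the last one, and define a map
$CH(A) \to CH^\sigma(B \otimes \Omega)^{C_p}$. Tensoring it with
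$T(\Z_p) = \Omega^{C_p}$ gives the first arrow in the diagram
$$
CH(A) \otimes T(\Z_p) \longrightarrow T(CH^\sigma(B \otimes \Omega))
\longleftarrow T(X).
$$
The second arrow is induced by the unit of $\Omega$. We claim that both
are quasiisomorphisms. It is enough to check this in each simplicial
degree $m-1$, where the diagram reads
$$
A^{\otimes m} \otimes T(\Z_p) \xrightarrow{\ a\ }
T(B^{\otimes m} \otimes \Omega^{\otimes m})
\xleftarrow{\ b\ } T(B^{\otimes m}).
$$
The map $b$ is a quasiisomorphism by Lemma~\ref{tate.le}(ii), applied $m$
times. Multiplying together all $m+1$ copies of $\Omega$ in the middle term
gives a left inverse $\mu$ to $b$, so $\mu$ is a quasiisomorphism too.
Finally, $\mu a$ is the map of Lemma~\ref{qf.le} for $V = A^{\otimes m}$ and
the product of $m$ copies of $\phi$.
\end{proof}

\subsection{Smoothness.}\label{smooth.subs}

A DG algebra is {\em smooth} if the diagonal bimodule is perfect.
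Explicitly, if $Q \to A$ is a semifree bimodule resolution, this means that
there are bimodule maps $Q \to M \to Q$ whose composition is homotopic to
the identity, where $M$ has a finite filtration whose graded pieces are
finitely generated free bimodules.

\begin{prop}\label{sm.prop}
If $A$ is smooth, then $H_nI(X) = 0$ for $n \gg 0$.
\end{prop}

\begin{proof}
For any $A$-bimodule $M$ that is a free complex, put
$X(M) = CH^\sigma(B,M^{\otimes p})$, so that $X(A) = X$. In simplicial
degree $n$, this is $(M \otimes A^{\otimes n})^{\otimes p}$. A
quasiisomorphism of such bimodules is a homotopy equivalence of complexes.
By Lemma~\ref{hom.le}, it induces a quasiisomorphism on $I(X(-))$ in each
simplicial degree, hence on the total complex.

With $Q$ and $M$ as above, it follows that
$H_\bullet I(X) \cong H_\bullet I(X(Q))$ is a direct summand of
$H_\bullet I(X(M))$. The filtration on $M$ induces a finite $C_p$-invariant
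filtration on $X(M)$ with associated graded complex $X(\gr M)$. Since $I$ is
exact, it suffices to treat $\gr M = A \otimes U \otimes A$, where $U$ is a
free graded module of finite rank.

In this case, $X(\gr M)$ is the tensor product of $U^{\otimes p}$ and the bar
resolution of $B$. The identification is
$$
(b' \otimes v \otimes b'') \otimes b_1 \otimes \dots \otimes b_n \mapsto
\pm\, v \otimes
(b'' \otimes b_1 \otimes \dots \otimes b_n \otimes \sigma^{-1}b').
$$
Both this identification and the standard contraction of the bar resolution
onto $B$, given by inserting $1$, commute with $C_p$. So $X(\gr M)$ is
equivariantly homotopy equivalent to
$U^{\otimes p} \otimes B = (U \otimes A)^{\otimes p}$. By
Lemma~\ref{hom.le}, $I(X(\gr M))$ is then quasiisomorphic to
$I((U \otimes H_\bullet(A))^{\otimes p})$. This complex is bounded above,
because $U \otimes H_\bullet(A)$ has finite rank and $\Omega^-$ lies in
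non-positive degrees.
\end{proof}

\section{Degeneration.}\label{dege.sec}

\subsection{Statements.}

A DG algebra over a commutative ring $R$ is {\em proper} (in \cite{K1},
{\em compact}) if it is perfect as a complex of $R$-modules. It is
{\em saturated} if it is smooth and proper. We need the following two
results.

\begin{theorem}[To\"en \cite{T}]\label{toen.thm}
For any saturated DG algebra $A$ over a commutative ring $K$, there are a
finitely generated subring $R \subset K$ and a saturated DG algebra $A_R$
over $R$ such that $A_R \otimes^{\mathrm{L}}_R K$ is quasiisomorphic to $A$.
\end{theorem}

\begin{theorem}[To\"en--Vaqui\'e {\cite[Proposition 2.2, Corollary
2.13]{TV}}]\label{tv.thm}
A saturated DG algebra over a commutative ring $R$ is a retract of a finite
cell algebra in the homotopy category of DG algebras over $R$.
\end{theorem}

Here is the degeneration theorem. The main theorem of \cite{K1} is the
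special case of algebras concentrated in non-negative cohomological degrees.

\begin{theorem}\label{main}
Let $A$ be a saturated DG algebra over a field $K$ of characteristic $0$.
Then the Hodge-to-de Rham spectral sequence
$$
HH_\bullet(A)[u^{-1}] \Rightarrow HC_\bullet(A)
$$
degenerates at its first term.
\end{theorem}

\subsection{Proofs.}

We first put together the results obtained over $\Z_p$.

\begin{prop}\label{rank.prop}
Let $p$ be an odd prime, and let $A$ be a smooth DG algebra over $\Z_p$ that
is a free complex and has a multiplicative quasi-Frobenius map. Assume that
$H_\bullet(A)$, $HH_\bullet(A)$ and each $HC_n(A)$ are free of finite rank.
Then for $n \gg 0$,
\begin{equation}\label{ineq.eq}
\rk HC_n(A) \geq \sum_{j \in \Z} \rk HH_{n-2j}(A).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{sm.prop} and Lemma~\ref{tate.le}(iii), and then by
Proposition~\ref{car.prop} and Lemma~\ref{tate.le}(iv), we have
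$$
H_{n+1}(C_p,X) \cong H_{n+2}T(X) \cong
\bigoplus_{j \in \Z} HH_{n-2j}(A)/p
$$
for $n \gg 0$. This group is killed by $p$, so any map from it to the free
module $HC_{n+1}(A)$ is zero. By Lemma~\ref{gysin.le}, it is a quotient of
$HC_n(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $R \subset K$ and $A_R$ by Theorem~\ref{toen.thm}. We may take $A_R$
to be semifree as a DG algebra, hence cofibrant. Then
Theorem~\ref{tv.thm} provides a finite cell algebra $E$ over $R$ and actual
DG algebra maps $A_R \to E \to A_R$ whose composition is a quasiisomorphism.
Let $N$ bound the size of $E$.

Since $A_R$ is saturated, its Hochschild complex is perfect over $R$. Hence
$H_\bullet(A_R)$ and $HH_\bullet(A_R)$ are finitely generated. The filtration
of the cyclic complex by shifts of the Hochschild complex shows that each
$HC_n(A_R)$ is finitely generated and vanishes for $n \ll 0$. Connes' exact
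sequence gives $HC_n(A_R) \cong HC_{n-2}(A_R)$ for $n \gg 0$. Thus only
finitely many modules occur up to isomorphism, and after inverting one
non-zero element of $R$, we may assume that they are all free.

The complex $A_R$ and its Hochschild and cyclic complexes are cofibrant
complexes of $R$-modules with free homology, so they are homotopy equivalent
to their homology. Therefore $H_\bullet$, $HH_\bullet$ and $HC_\bullet$
commute with any base change $R \to R'$, and the composition
$A_R \to E \to A_R$ remains a quasiisomorphism after it. In particular, the
ranks of $HH_n$ and $HC_n$ over any $R' \neq 0$ are the numbers
$h_n = \dim_K HH_n(A)$ and $c_n = \dim_K HC_n(A)$.

There is a ring map $R \to \Z_p$ for infinitely many primes $p$. Indeed, the
quotient of $R \otimes \Q$ by a maximal ideal is a number field, so $R$ maps
to $\Z[\alpha,1/l]$ for some algebraic integer $\alpha$ and some $l \geq 1$.
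The minimal polynomial of $\alpha$, like any non-constant integer
polynomial, has a root modulo infinitely many primes. For all but finitely
many of them, the root is simple and lifts to $\Z_p$ by Hensel's lemma.

Fix such a map with $p > N$ odd. The smooth algebra $A_R \otimes_R \Z_p$ has a
multiplicative quasi-Frobenius map by Proposition~\ref{fr.prop}, so it
satisfies \eqref{ineq.eq}. This means that the number
$$
\delta_n = \sum_{j \geq 0} h_{n-2j} - c_n
$$
is non-positive for $n \gg 0$. On the other hand, $\delta_n = 0$ for
$n \ll 0$, and Connes' exact sequence over $K$ gives
$c_n \leq h_n+c_{n-2}$, that is, $\delta_n \geq \delta_{n-2}$. Hence
$\delta_n = 0$ for all $n$. In each total degree, the first term of the
spectral sequence thus has the same finite dimension as its limit, and all
the differentials vanish.
\end{proof}

\begin{thebibliography}{KKM}

\bibitem[BHM]{BHM} M. B\"okstedt, W.C. Hsiang and I. Madsen, {\em The
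cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. {\bf 111}
(1993), 465--539.

\bibitem[C]{C} A. Connes, {\em Cohomologie cyclique et foncteurs
$\mathrm{Ext}^n$}, C. R. Acad. Sci. Paris S\'er. I {\bf 296} (1983),
953--958.

\bibitem[D]{D} P. Deligne, {\em Th\'eorie de Hodge, II}, Publ. Math. IH\'ES
{\bf 40} (1971), 5--57.

\bibitem[DI]{DI} P. Deligne and L. Illusie, {\em Rel\`evements modulo $p^2$
et d\'ecomposition du complexe de de Rham}, Invent. Math. {\bf 89} (1987),
247--270.

\bibitem[K1]{K1} D. Kaledin, {\em Non-commutative Hodge-to-de Rham
degeneration via the method of Deligne-Illusie}, Pure Appl. Math. Q. {\bf 4}
(2008), 785--875; arXiv:math/0611623.

\bibitem[K2]{K2} D. Kaledin, {\em Spectral sequences for cyclic homology}, in
Algebra, Geometry, and Physics in the 21st Century, Birkh\"auser, 2017;
arXiv:1601.00637.

\bibitem[K3]{K3} D. Kaledin, {\em Bokstein homomorphism as a universal
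object}, arXiv:1510.06258.

\bibitem[KKM]{KKM} D. Kaledin, A. Konovalov and K. Magidson, {\em Spectral
algebras and non-commutative Hodge-to-de Rham degeneration},
arXiv:1906.09518.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, {\em Notes on
$A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry},
arXiv:math/0606241.

\bibitem[La]{La} T. Lawson, {\em Unwinding the relative Tate diagonal},
arXiv:2002.02034.

\bibitem[LT]{LT} R. Lipshitz and D. Treumann, {\em Noncommutative Hodge-to-de
Rham spectral sequence and the Heegaard Floer homology of double branched
covers}, J. Eur. Math. Soc. {\bf 18} (2016), 281--325.

\bibitem[Lo]{Lo} J.-L. Loday, {\em Cyclic homology}, second edition,
Springer, 1998.

\bibitem[M]{M} A. Mathew, {\em Kaledin's degeneration theorem and topological
Hochschild homology}, Geom. Topol. {\bf 24} (2020), 2675--2708.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, {\em On topological cyclic
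homology}, Acta Math. {\bf 221} (2018), 203--409.

\bibitem[PVV]{PVV} A. Petrov, D. Vaintrob and V. Vologodsky, {\em The
Gauss-Manin connection on the periodic cyclic homology}, arXiv:1711.02802.

\bibitem[T]{T} B. To\"en, {\em Anneaux de d\'efinition des dg-alg\`ebres
propres et lisses}, Bull. Lond. Math. Soc. {\bf 40} (2008), 642--650;
arXiv:math/0611546.

\bibitem[TV]{TV} B. To\"en and M. Vaqui\'e, {\em Moduli of objects in
dg-categories}, Ann. Sci. \'Ecole Norm. Sup. {\bf 40} (2007), 387--444;
arXiv:math/0503269.

\end{thebibliography}

\end{document}
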